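\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{rems}[rem]{Remarks}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathbf X}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[Non-normal spherical embeddings]{On non-normal embeddings of certain spherical homogeneous spaces in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work in characteristic $p>0$ with the homogeneous spaces that are parabolically induced from a reductive group or, if $p\ne2$, from a symmetric space. Tange proved that their normal equivariant embeddings are canonically Frobenius split and Cohen-Macaulay. We remove the assumption of normality. An arbitrary equivariant embedding is Frobenius split if and only if it is weakly normal, and it is then canonically split compatible with all orbit closures. For these embeddings we resolve the structure sheaf by normal spherical varieties and compute the depth at every point. This gives a necessary and sufficient condition for the Cohen-Macaulay property.

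The results also cover reducible varieties glued from orbit closures. An example in characteristic $2$ shows that they do not follow formally from the normal case.
\end{abstract}

\maketitle

\section*{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a connected reductive group $\G$ over $k$. We consider the homogeneous spaces $\G/\mc H=\G\times^{\mc P^-}G/G^\theta$, where $\mc P^-$ is a parabolic subgroup of $\G$, $G$ is a reductive quotient of $\mc P^-$, $\theta$ is an involution of $G$, and
\begin{enumerate}[(I)]
\item $G=G_1\times G_1$ and $\theta$ swaps the factors, so that $G/G^\theta=G_1$, or
\item $p\ne2$.
\end{enumerate}
The main theorem of Tange's paper \cite{T1} concerns case (I). It says that every \emph{normal} equivariant embedding of $\G/\mc H$ is canonically Frobenius split, compatible with the orbit closures and with the prime divisors stable under either of two opposite Borel subgroups, and that it has a rational resolution. In particular it is Cohen-Macaulay. This extends results of Strickland \cite{Str} and Rittatore \cite{Rit}. Case (II) was treated in \cite{T2}, building on \cite{DS}. For the $F$-regularity of Borel-stable subvarieties of normal embeddings we refer to \cite{HT} and \cite{BS}.

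In this paper embeddings need not be normal. Our first main result, Theorem~\ref{thm.split}, states that for an arbitrary equivariant embedding $X$ of $\G/\mc H$
\[
X\text{ is Frobenius split}\iff X\text{ is $F$-injective}\iff X\text{ is weakly normal},
\]
and that the splitting can then be chosen canonical and compatible with the orbit closures and, in case (I), with the divisors above. So the splitting theorem of \cite{T1} holds on the largest class of embeddings for which it can hold.

A non-normal variety has no rational resolution, and a weakly normal embedding need not be Cohen-Macaulay. Our second main result, Theorem~\ref{thm.depth}, says what is true instead. If $X$ is weakly normal, then $\OO_X$ has a finite resolution by structure sheaves of normal Cohen-Macaulay spherical varieties, and for every $z\in X$
\[
\depth\OO_{X,z}=\min\{\dim O+j+1\mid z\in\ov O,\ \tilde H^j(\Delta_O;k)\ne0\}.
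\]
Here $O$ runs through the orbits and $\Delta_O$ is a finite simplicial complex made from the branches of the larger orbit closures along $O$. Both theorems are proved for a class of varieties that may be reducible.

The closest earlier results known to us concern tori. For affine monoid rings, $F$-purity and local cohomology were studied by Hochster and Roberts \cite{HR} and by Bruns, Li and R\"omer \cite{BLR}. For unions of coordinate subspaces our Cohen-Macaulay criterion is that of Reisner \cite{Re}. The method of computing depth from a poset of Cohen-Macaulay pieces is due to Yuzvinsky \cite{Y} and to Brun, Bruns and R\"omer \cite{BBR}; we have to add branches and their monodromy. Seminormal unions of spherical varieties in characteristic $0$ were studied by Alexeev and Brion \cite{AB}.

The difficulty is that $X$ arises from its normalisation by identifying points, possibly in different orbits, and the splitting has to respect every such identification. We show that two identified points always lift to points of a toroidal resolution with the same image in the wonderful compactification. We then show that a canonical splitting pulled back from the wonderful compactification cannot distinguish two such points.

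The paper is arranged as follows. Section~\ref{s.prelim} contains two general lemmas on splittings. In Section~\ref{s.normal} we recall the normal case and write the splitting in local coordinates. The lifting statement is proved in Section~\ref{s.stab}, and the main theorems in Sections~\ref{s.split} and~\ref{s.CM}. In Section~\ref{s.examples} we treat some non-normal monoids and unions of varieties of circular complexes. We also give a spherical homogeneous space in characteristic $2$ whose normal embeddings are all canonically split, but which has a weakly normal embedding that is not Frobenius split.

\section{Preliminaries}\label{s.prelim}
Varieties are reduced, but not necessarily irreducible. Points are closed points, and the stabiliser $\G_x$ of a point has its reduced structure. We fix opposite Borel subgroups $\mc B,\mc B^-$ of $\G$ with common maximal torus $\mc T$ and unipotent radicals $\mc U,\mc U^-$. The Lie algebra of $\G$ is $\mf g$.

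Let $\nu:\tilde X\to X$ be the normalisation of a variety $X$. Then $X$ is \emph{weakly normal} if every local section of $\nu_*\OO_{\tilde X}$ which is constant on the fibres of $\nu$ lies in $\OO_X$. Equivalently, every finite birational bijective morphism onto $X$ is an isomorphism. The variety $X$ is \emph{$F$-injective} if Frobenius acts injectively on the local cohomology of its local rings. Frobenius split varieties are $F$-injective, and $F$-injective varieties are weakly normal \cite[Thm.~4.7]{Sch}.

For Frobenius splittings our reference is \cite{BK}. We write $\End_F(X)$ for the space of additive maps $\sigma:\OO_X\to\OO_X$ with $\sigma(a^pb)=a\sigma(b)$; scalars act by $(c\sigma)(f)=\sigma(cf)$. The splittings are the $\sigma$ with $\sigma(1)=1$. If $X$ is smooth, then $\End_F(X)=H^0(X,\omega_X^{1-p})$, and a splitting is compatible with a prime divisor if and only if it vanishes along it to order $p-1$ \cite[Thm.~1.4.10]{BK}. Components, unions and intersections of compatibly split subvarieties are compatibly split. If $f:X\to X'$ is proper and surjective and a splitting of $X$ preserves $\OO_{X'}\subseteq f_*\OO_X$, then the images of compatibly split subvarieties are compatibly split in $X'$.

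If $\G$ acts on $X$, then it acts rationally on $\End_F(X)$ by conjugation, and $\xi\in\mf g$ acts by $\sigma\mapsto-\sigma\circ\xi$. An element $\sigma$ is \emph{canonical} (relative to $\mc B$) if it is fixed by $\mc T$ and killed by the divided powers $e_\alpha^{(n)}$ for all simple roots $\alpha$ and all $n\ge p$. The same then holds for $-\alpha$ \cite[Prop.~4.1.10]{BK}. A canonical splitting stays canonical when it is restricted to a $\G$-stable compatibly split subvariety, or to $X'$ as above with $f$ equivariant.

\begin{lem}\label{lem.move}
For every $g\in\G$ there is an element $u_g$ of the enveloping algebra of $\mf g$ such that $g\sigma g^{-1}=\sigma\circ u_g$ for every canonical splitting $\sigma$ of every $\G$-variety.
\end{lem}

\begin{proof}
For $g\in\mc T$ take $u_g=1$. If $g=x_\alpha(c)$ lies in the root subgroup of a simple root or its negative, then
\[
g\sigma g^{-1}=\sum_{n<p}c^ne_\alpha^{(n)}\cdot\sigma=\sigma\circ\sum_{n<p}\frac{(-ce_\alpha)^n}{n!}\,.
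\]
These elements generate $\G$, and we can take $u_{gh}=u_g\,{\rm Ad}(g)(u_h)$.
\end{proof}

\begin{lem}\label{lem.sep}
Let $E\subseteq E'$ be function fields over $k$. If some splitting $\sigma$ of $E'$ preserves $E$, then $E'$ is separable over $E$.
\end{lem}

\begin{proof}
The $E^p$-bilinear form $\sigma(ab)^p$ on $E$ is nondegenerate. Let $(a_i)$ and $(b_i)$ be dual bases. If $\sum_ic_i^pa_i=0$ with $c_i\in E'$, then multiplying by $b_j$ and applying $\sigma$ gives $c_j=0$. So $E$ and $E'^p$ are linearly disjoint over $E^p$.
\end{proof}

\section{Normal embeddings}\label{s.normal}
From now on $\mc P^-\supseteq\mc B^-$ is a parabolic subgroup of $\G$, the pair $(G,\theta)$ is as in (I) or (II), and $\pi:\mc P^-\to G$ is an epimorphism such that the isogeny $\mc P^-/{\rm Ker}(\pi)_{\rm red}\to G$ is central. We let $\mc H$ be the scheme theoretic inverse image of $G^\theta$. In case (I) these are the spaces of \cite[Sect.~4.1]{T1}. After conjugating $\theta$ we may assume that the base point $x_0$ lies in the open $\mc B$-orbit, and that $\pi(\mc T)$ contains a torus $A$ which is maximal among the tori inverted by $\theta$.

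An \emph{embedding} is an irreducible $\G$-variety which contains $\G/\mc H$ as an open orbit. A \emph{toroidal} embedding is a normal embedding in which every $\mc B$-stable prime divisor that contains an orbit is $\G$-stable. We only use smooth ones, and the letter $Z$ always denotes a smooth toroidal embedding. We write $\tilde\omega_Z$ for $\omega_Z$ twisted by the sum of the $\G$-stable prime divisors.

Let $\mathbf Y$ be the wonderful compactification of $G_{\rm ad}/G_{\rm ad}^\theta$ and put $\XX=\G\times^{\mc P^-}\mathbf Y$. We will use the following known facts.

\begin{enumerate}[(F1)]
\item Every normal embedding has an equivariant resolution by some $Z$. Every $Z$ is open in a complete one, is induced from a toroidal embedding of $G/G^\theta$, and has a natural equivariant morphism $\eta:Z\to\XX$.
\item There is a parabolic subgroup $\mc Q\supseteq\mc B$, with unipotent radical $V$ and Levi subgroup $\mc M\supseteq\mc T$, for which the local structure theorem holds. That is, the complement $Z_0$ of the $\mc B$-stable prime divisors of $Z$ that are not $\G$-stable is isomorphic to $V\times S$ under the action map, where the closure $S$ of $\mc Tx_0$ in $Z_0$ is a smooth toric variety. Every $\G$-orbit meets $S$ in one $\mc T$-orbit. Likewise $\XX_0\cong V\times\mathbf S$, and $\eta^{-1}(\mathbf S)=S$.
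\item There is an equivariant isomorphism $\eta^*\tilde\omega_\XX\cong\tilde\omega_Z$. The variety $\XX$ has a canonical splitting $\sigma_\XX$ compatible with its orbit closures. In case (I) we can and do choose it compatible with all $\mc B$-stable and all $\mc B^-$-stable prime divisors.
\item Every orbit of $\XX$ has the form $\G\times^PL/L^\theta$. Here $P$ is a parabolic subgroup containing the opposite $\mc Q^-$ of $\mc Q$, different orbits have different $P$, and $L$ is the adjoint group of $P/R_uP$. The orbit that contains $\lim_{t\to0}\lambda(t)\eta(x_0)$, for an antidominant cocharacter $\lambda$ of $A$, is the one for which $P\subseteq\mc P^-$ is the inverse image of a parabolic with Levi subgroup $C_G(\lambda)$. The automorphism $\theta$ of $L$ is induced by that of $C_G(\lambda)$ and is trivial on the simple factors killed by $\pi$.
\end{enumerate}
For (F1)--(F3) see \cite[Sect.~3 and Prop.~4.2]{T1} and \cite{T2}. Fact (F4) is obtained by inducing the description of the orbits of $\mathbf Y$ in \cite[Sect.~3]{DS} and, for case (I), \cite[Sect.~1]{Spr}.

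Let $\Lambda\subseteq X(\mc T)$ be the character group of the torus $\mc Tx_0$. Denote by $\tau$ the splitting of $k[\Lambda]$ which sends $e^{p\chi}$ to $e^\chi$ and the other basis elements to $0$. It extends to $S$. For $y\in S$ the character group $\Lambda_y$ of $\mc Ty$ is a saturated sublattice of $\Lambda$, and $\tau$ induces on $\mc Ty$ its unique $\mc T$-invariant splitting. Since $\Lambda_y\cap p\Lambda=p\Lambda_y$, this is the restriction of $\tau$ to $k[\Lambda_y]$. Finally, choose root coordinates $v_i$ on $V$ and let $\kappa\in\End_F(V)$ correspond to $(\bigwedge_idv_i)^{1-p}$.

The next proposition contains no new ideas. The pull-back construction is that of \cite{Rit,T1,T2}, and the proof of (iii) follows \cite{Gr} and \cite{Ha}.

\begin{prop}\label{prop.normal}
There is a canonical splitting $\sigma$ of $\G/\mc H$ with the following properties.
\begin{enumerate}[{\rm(i)}]
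\item It extends to every normal embedding, compatible with the orbit closures. In case (I) it is also compatible with their $\mc B$-stable and $\mc B^-$-stable prime divisors.
\item There is an $h\in k[\XX_0]$ such that $\sigma(f)=(\kappa\ot\tau)(\eta^*(h)f)$ on $Z_0$, for every $Z$.
\item The orbit closures in normal embeddings are normal and Cohen-Macaulay.
\end{enumerate}
\end{prop}

\begin{proof}
(i) and (ii).\ Let $t_j$ be coordinates on the torus $\mc Tx_0$. The form $\gamma_Z=\bigwedge_idv_i\wedge\bigwedge_jdt_j/t_j$ generates $\tilde\omega_Z$ on $Z_0$, and $\gamma_Z^{1-p}$ corresponds to $\kappa\ot\tau$. The forms $\gamma_Z$ and $\gamma_\XX$ are $\mc B$-semi-invariant of the same weight, so we can scale the isomorphism of (F3) to match them. Write $\sigma_\XX=h\gamma_\XX^{1-p}\in H^0(\XX,\tilde\omega_\XX^{1-p})$ and let $\sigma\in H^0(Z,\tilde\omega_Z^{1-p})\subseteq\End_F(Z)$ be its pull-back. Then $\sigma$ is canonical and satisfies (ii).

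To see that $\sigma(1)=1$ we may assume $Z$ complete, so that $\sigma(1)$ is constant. At a $\mc T$-fixed point $y\in S$ formula (ii) gives $\sigma(1)(y)=\sigma_\XX(1)(\eta(y))=1$. By construction $\sigma$ is compatible with the $\G$-stable prime divisors of $Z$, hence with the orbit closures. In case (I) it is also compatible with $Z\setminus Z_0$. A $\mc B$-stable prime divisor of an orbit closure $Y\subseteq Z$ is an orbit closure or a component of $Y\setminus Z_0$, so it is compatibly split. The same applies to $\mc B^-$. For an arbitrary normal embedding we push $\sigma$ forward along a resolution. Each of the subvarieties in (i) is the image of one of those just considered.

(iii).\ In a normal spherical variety an orbit closure which is compatible with a canonical splitting is normal \cite[Cor.\ to Prop.~2.1]{T1}. So let $Y$ be an orbit closure; it remains to show that it is Cohen-Macaulay. By Sumihiro's theorem we may assume the embedding projective. Let $\mc L$ be an ample linearised line bundle and put $R=\bigoplus_mH^0(Y,\mc L^m)$. Then $R$ has a good filtration \cite[Thm.~4.2.5]{BK}. By \cite{Gr} it therefore has an algebra filtration with ${\rm gr}\,R\cong(R^{\mc U}\ot k[\G/\mc U^-])^{\mc T}$. The ring $R^{\mc U}$ is a positively graded normal monoid ring, hence a direct summand of a polynomial ring, and $k[\G/\mc U^-]$ is strongly $F$-regular \cite{Ha}. So ${\rm gr}\,R$ is a direct summand of a strongly $F$-regular ring. Thus ${\rm gr}\,R$, $R$ and $Y$ are Cohen-Macaulay.
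\end{proof}

We call a $\G$-variety a \emph{generalised embedding} if its normalisation is a disjoint union of orbit closures in normal embeddings of $\G/\mc H$. Every embedding is a generalised embedding. By Proposition~\ref{prop.normal} the normalisation of a generalised embedding carries a canonical splitting, again denoted by $\sigma$.

\section{Stabilisers}\label{s.stab}
In the notation of (F4) put $K=L^\theta$. The group $K^0$ is reductive, so $L/K$ is affine. Furthermore
\begin{equation}\label{eq.K}
N_L(K^0)=K\quad\text{and}\quad p\nmid|K/K^0|.
\end{equation}
In case (I) this is clear, since $K$ is the product of a diagonal and some simple factors of the adjoint group $L$. In case (II) see \cite[Sect.~8]{Ri}; there $K/K^0$ is a $2$-group. Note also that the roots of a simple factor of $L$ on which $\theta$ is trivial are roots of $\mc M$, since $V$ acts freely on $\XX_0$.

For $y\in Z$ we denote by $P_y$ the stabiliser of the image of $\eta(y)$ in $\G/P$, by $L_y$ its adjoint quotient, and by $K_y\subseteq L_y$ the stabiliser of $\eta(y)$. So $K_y$ is the fixed point group of a conjugate of $\theta$.

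\begin{lem}\label{lem.stab}
The group $\G_y^0\subseteq P_y$ contains $R_uP_y$ and maps onto $K_y^0$.
\end{lem}

\begin{proof}
We may assume that $y=\lim_{t\to0}\lambda(t)x_0\in S$ for an antidominant cocharacter $\lambda$ of $A$. By (F2) the fibre of $\G y\to\G\eta(y)$ through $y$ lies in the torus $\mc Ty$. The connected unipotent group $R_uP_y$ acts on this fibre, so it fixes $y$. The point $y$ is also fixed by the inverse image of $C_G(\lambda)^\theta$ under $\pi$, and the identity component of this group maps onto $K_y^0$.
\end{proof}

\begin{prop}\label{prop.rigid}
Let $y_1$ and $y_2$ be points of smooth toroidal embeddings. If $\G_{y_1}^0$ and $\G_{y_2}^0$ have a Borel subgroup in common, then $\eta(y_1)=\eta(y_2)$.
\end{prop}

\begin{proof}
Let $B_0$ be the common Borel subgroup and write $P_i,L_i,K_i$ for the groups attached to $y_i$. By Lemma~\ref{lem.stab}, $R_uP_i$ is a connected unipotent normal subgroup of $\G_{y_i}^0$. So $R_uP_i\subseteq B_0\subseteq P_1\cap P_2$. Since $(P_1\cap P_2)R_uP_1$ is always parabolic, $P_1\cap P_2$ contains a Borel subgroup of $\G$. After translating both points by the same element we may assume that this is $\mc B^-$. Then $P_1$ and $P_2$ contain $\mc Q^-$.

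We show that the image $V_1$ of $R_uP_2$ in $L_1$ is trivial. It is the unipotent radical of a parabolic subgroup of $L_1$, so it is the product of its intersections with the simple factors. It is fixed pointwise by the conjugate $\theta_1$ of $\theta$ that defines $K_1$. Suppose that $V'=V_1\cap L'\ne1$ for a simple factor $L'$. Then $L'$ is $\theta_1$-stable. The roots of $V'$ are not roots of $\mc M$, so $\theta_1$ is nontrivial on $L'$. In case (I) no such factor exists. In case (II) the semisimple automorphism $\theta_1$ stabilises a maximal torus $T'$ of the parabolic $N_{L'}(V')$ \cite[Thm.~7.5]{St}. It fixes the roots of $T'$ in $V'$, and these generate $X(T')$ because $L'$ is simple and adjoint. So $\theta_1$ is trivial on $T'$, and it acts on $L'$ as conjugation by some $t\in T'$. The same roots are trivial on $t$, so $t=1$. This is a contradiction.

Thus $R_uP_2\subseteq R_uP_1$, and by symmetry $P_1=P_2$. By (F4) the points $\eta(y_i)$ lie in the same orbit and in the same fibre $L/K$. By Lemma~\ref{lem.stab} the image of $B_0$ in $L$ is a Borel subgroup of $K_1^0$, and it fixes $\eta(y_2)$. So the $K_1^0$-orbit of $\eta(y_2)$ is complete. Since $L/K$ is affine, it is a point. Hence the conjugate groups $K_1^0$ and $K_2^0$ are equal, and \eqref{eq.K} gives $\eta(y_1)=\eta(y_2)$.
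\end{proof}

Let $X$ be a generalised embedding with normalisation $\nu:\tilde X\to X$. For each component of $\tilde X$ we fix a normal embedding that contains it and a resolution of that embedding as in (F1). A \emph{lift} of a point of $\tilde X$ is a point above it in the corresponding resolution.

\begin{cornn}
Let $x\in X$.
\begin{enumerate}[{\rm(i)}]
\item The points of $\nu^{-1}(x)$ have lifts which all have the same image in $\XX$.
\item The order of $\G_x/\G_x^0$ is prime to $p$.
\end{enumerate}
\end{cornn}

\begin{proof}
(i).\ Let $B_0$ be a Borel subgroup of $\G_x^0$. It fixes each point of the finite set $\nu^{-1}(x)$. By Borel's fixed point theorem each of these points has a $B_0$-fixed lift $y$. As $B_0\subseteq\G_y\subseteq\G_x$, the group $B_0$ is a Borel subgroup of $\G_y^0$. By Proposition~\ref{prop.rigid} all $B_0$-fixed lifts have the same image.

(ii).\ Let $y$ be such a lift. The normaliser $N$ of $B_0$ in $\G_x$ permutes the $B_0$-fixed lifts, so it fixes $\eta(y)$. Moreover $\G_x=\G_x^0N$. By the Jordan decomposition, an element of order $p$ in $\G_x/\G_x^0$ would be represented by a unipotent $u\in N\subseteq P_y$. The image of $u$ in $K_y$ lies in $K_y^0$ by \eqref{eq.K}. By Lemma~\ref{lem.stab} it is also the image of a unipotent $u'\in\G_y^0$. Unipotent elements of a reductive group are determined by their images in the adjoint group. So $u\in u'R_uP_y\subseteq\G_y^0\subseteq\G_x^0$, a contradiction.
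\end{proof}

\section{Frobenius splitting}\label{s.split}
By Proposition~\ref{prop.normal}(i), $\sigma$ induces a canonical splitting of every orbit of every $Z$.

\begin{lem}\label{lem.compare}
Let $y_1$ and $y_2$ be points of smooth toroidal embeddings with $\eta(y_1)=\eta(y_2)$. Let $f_i\in\OO_{\G y_i,y_i}$ be such that $f_1(gy_1)=f_2(gy_2)$ for all $g$ in a neighbourhood of $1\in\G$. Then $\sigma(f_1)(y_1)=\sigma(f_2)(y_2)$.
\end{lem}

\begin{proof}
For $g\in\G$, Lemma~\ref{lem.move} gives $\sigma(f_i)(y_i)=\sigma(u_g\,gf_i)(gy_i)$, with the same $u_g$ for both values of $i$. Since orbit maps are equivariant, the points $gy_i$ and the functions $u_g\,gf_i$ again satisfy the hypotheses. So we may assume that $\eta(y_i)\in\mathbf S$. By (F2) each $y_i$ then lies in the toric variety $S$ of its embedding.

Consider the open subset $V\times\mc Ty_i$ of $\G y_i$. The map $(v,t)\mapsto vty_i$ identifies its coordinate ring with the subring $k[V]\ot k[\Lambda_{y_i}]$ of $R=k[V]\ot k[\Lambda]\subseteq k[V\times\mc T]$. The restriction of $\eta^*(h)$ becomes the function $h':(v,t)\mapsto h(vt\,\eta(y_i))$, which does not depend on $i$. By Proposition~\ref{prop.normal}(ii) and the saturation of $\Lambda_{y_i}$, both splittings are restrictions of the single map $f\mapsto(\kappa\ot\tau)(h'f)$ of $R$. This map extends to the local ring of $R$ at $(1,1)$, and in that ring $f_1=f_2$.
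\end{proof}

\begin{thm}\label{thm.split}
Let $X$ be a generalised embedding of $\G/\mc H$, for example any embedding, and let $\nu:\tilde X\to X$ be its normalisation. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $X$ is weakly normal.
\item $X$ is $F$-injective.
\item $X$ is Frobenius split.
\item The splitting $\sigma$ of $\tilde X$ preserves $\OO_X\subseteq\nu_*\OO_{\tilde X}$.
\end{enumerate}
If they hold, then $\sigma$ is a canonical splitting of $X$, compatible with all $\G$-orbit closures. In case (I) it is also compatible with the $\mc B$-stable and the $\mc B^-$-stable prime divisors of every orbit closure.
\end{thm}

\begin{proof}
The implications (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) hold in general, see Section~\ref{s.prelim}. Assume (a) and let $f$ be a local section of $\OO_X$. We have to show that $\sigma(\nu^*f)$ takes the same value at any two points $x_1,x_2$ over a point $x$ of the domain of $f$.

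By (i) of the corollary to Proposition~\ref{prop.rigid} there are lifts $y_i$ of $x_i$ with $\eta(y_1)=\eta(y_2)$. Let $f_i$ be the pull-back of $f$ to $\G y_i$. The splitting of a normal embedding is the push-forward of that of its resolution, and both are compatible with orbit closures. So pull-back along $\G y_i\to\tilde X$ commutes with $\sigma$, and $\sigma(\nu^*f)(x_i)=\sigma(f_i)(y_i)$. We have $f_1(gy_1)=f(gx)=f_2(gy_2)$ for $g$ near $1$, so Lemma~\ref{lem.compare} shows that the two values are equal. This proves (d).

The final assertions follow from Proposition~\ref{prop.normal}(i), since each of the subvarieties in question is the image of a subvariety of $\tilde X$ of the same kind.
\end{proof}

Applying \cite[Thm.~1.2.8 and Thm.~4.2.5]{BK} we obtain the following.

\begin{cornn}
Let $X$ be a weakly normal generalised embedding and let $\mc L$ be a line bundle on $X$.
\begin{enumerate}[{\rm(i)}]
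\item If $X$ is projective and $\mc L$ is ample, then $H^i(X,\mc L)=0$ for $i>0$, and $H^0(X,\mc L)\to H^0(Y,\mc L)$ is surjective for every closed $\G$-stable subvariety $Y$.
\item If $\mc L$ is $\G$-linearised, then $H^0(X,\mc L)$ has a good filtration.
\end{enumerate}
In particular, an irreducible reductive monoid is Frobenius split if and only if it is weakly normal, and then its coordinate ring has a good filtration.
\end{cornn}

\begin{rem}
For reducible $X$ it matters that all components come from one homogeneous space. Glue two affine planes by identifying $(x,0)$ in the first with $(x^p,0)$ in the second. The result is a weakly normal union of toric surfaces. It is not Frobenius split, since its component $\Spec(k[x^p]+yk[x,y])$ is not weakly normal.
\end{rem}

\section{The Cohen-Macaulay property}\label{s.CM}
In this section $X$ is a weakly normal generalised embedding. For an orbit $O$ of $X$ we denote by $N_O$ the normalisation of $\ov O$.

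\begin{lem}\label{lem.pieces}
Let $Y$ be an orbit closure in $N_O$. Then $Y$ is normal and Cohen-Macaulay, and its open orbit is \'etale over its image in $X$. Every union of orbit closures in $N_O$ is weakly normal.
\end{lem}

\begin{proof}
Choose an orbit closure $\tilde N\subseteq\tilde X$ which maps onto $\ov O$. It is normal, so it is finite over $N_O$. By Theorem~\ref{thm.split} the splitting of $\tilde N$ preserves $k(O)$. Hence it preserves $\OO_{N_O}=k(O)\cap\OO_{\tilde N}$. So $N_O$ is canonically split compatible with its orbit closures. This gives the last assertion and, by \cite[Cor.\ to Prop.~2.1]{T1}, the normality of $Y$.

Let $\tilde Y\subseteq\tilde N$ be an orbit closure which maps onto $Y$, and let $\ov{O'}$ be its image in $X$. By Lemma~\ref{lem.sep} the extensions $k(O')\subseteq k(Y)\subseteq k(\tilde Y)$ are separable. So the maps between the open orbits are \'etale. Their degrees divide $|\G_x/\G_x^0|$ for $x\in O'$, so they are prime to $p$ by (ii) of the corollary to Proposition~\ref{prop.rigid}. The trace now makes $\OO_Y$ a direct summand of the direct image of $\OO_{\tilde Y}$, which is Cohen-Macaulay by Proposition~\ref{prop.normal}(iii).
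\end{proof}

A \emph{branch} at $x\in X$ is an irreducible component of the completion at $x$ of an orbit closure through $x$. We view branches as subsets of $\Spec\hat\OO_{X,x}$ and order them by inclusion. The branches of $\ov O$ correspond to the points of $N_O$ over $x$.

\begin{lem}\label{lem.branch}
Let $y\in N_O$ lie over $x$ and let $b$ be the corresponding branch. The poset of branches contained in $b$ is isomorphic to the poset of orbit closures in $N_O$ that contain $y$.
\end{lem}

\begin{proof}
An orbit closure $Y\ni y$ is normal, so its completion at $y$ is irreducible and maps onto a branch $b_Y$. Let $b'\subseteq b_Y$ be a branch of $\ov{O'}$. It is the image of an irreducible closed subset of the completion of $Y$, of dimension $\dim O'$. This subset lies over $\ov{O'}$, so it is the completion of a component of the inverse image of $\ov{O'}$ in $Y$. Thus $b'=b_{Y'}$ for an orbit closure $Y'\subseteq Y$.

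It remains to show that $Y\mapsto b_Y$ is injective. The orbit closures through $y$ correspond to distinct faces of the coloured cone of $\G y$, and the weight lattice of $Y$ spans the annihilator of its face \cite[Lem.~3.2 and Thm.~6.3]{Kn}. So $Y$ is determined by the rational span of its weight lattice. This span is the same for $Y$ and for its image in $X$.
\end{proof}

In particular there is a smallest branch $b_x$ at $x$, that of the orbit $O=\G x$. We define $\Delta_O$ as the simplicial complex whose simplices are the chains of branches at $x$ different from $b_x$. If $O$ is open, then $\Delta_O=\{\emptyset\}$ and $\tilde H^{-1}(\Delta_O;k)=k$.

For $m\ge0$ put
\[
X_m=\coprod_O\ \coprod_{Y_0\subsetneq\cdots\subsetneq Y_m=N_O}Y_0\,,
\]
where the $Y_i$ are orbit closures in $N_O$. This variety is finite over $X$, and it is empty for $m>\dim X$. By Lemma~\ref{lem.branch} its points over $x$ are the chains $b_0\subsetneq\cdots\subsetneq b_m$ of branches at $x$. Omitting $b_i$ defines a morphism $d_i:X_m\to X_{m-1}$. Indeed, for $i<m$ it is given by omitting $Y_i$, and for $i=m$ by mapping the normal variety $Y_{m-1}$ to the normalisation of its image in $X$. Let $\mc C^m$ be the direct image of $\OO_{X_m}$ on $X$ and put $d=\sum_i(-1)^id_i^*$. We denote the dualising complex of $X$ by $\omega_X^\bullet$.

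\begin{thm}\label{thm.depth}
Let $X$ be a weakly normal generalised embedding of $\G/\mc H$.
\begin{enumerate}[{\rm(i)}]
\item Each $X_m$ is a disjoint union of normal Cohen-Macaulay spherical varieties, and the sequence $0\to\OO_X\to\mc C^0\to\mc C^1\to\cdots$ is exact.
\item The cohomology sheaf of $\omega_X^\bullet$ in degree $-i$ has a filtration with one quotient for each orbit $O$. This quotient is zero or a maximal Cohen-Macaulay sheaf on $\ov O$, and its rank is $\dim\tilde H^{i-\dim O-1}(\Delta_O;k)$.
\item For every $z\in X$ we have
\[
\depth\OO_{X,z}=\min\{\dim O+j+1\mid z\in\ov O,\ \tilde H^j(\Delta_O;k)\ne0\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i).\ The first assertion is part of Lemma~\ref{lem.pieces}. For the second we work over an affine open subset of $X$. A $0$-cocycle is constant on the fibres of $X_0\to X$, because every branch at $x$ contains $b_x$. It is regular on $\tilde X\subseteq X_0$, so it lies in $\OO_X$.

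Let $c$ be an $m$-cocycle, $m\ge1$, which vanishes over a closed $\G$-stable subset $X'\ne X$, possibly empty. Choose an orbit $O\not\subseteq X'$ such that $X''=X'\cup O$ is closed. By induction it suffices to change $c$ by a coboundary so that it vanishes over $X''$. On the points of $X_{m-1}$ over $x\in X''$ define
\[
a(b_0,\ldots,b_{m-1})=\begin{cases}c(b_x,b_0,\ldots,b_{m-1})&\text{if }b_0\ne b_x,\\0&\text{if }b_0=b_x.\end{cases}
\]
Then $da=c$ over $X''$, since $dc=0$.

We check that $a$ is regular. Consider the component of $X_{m-1}$ indexed by $Y_0\subsetneq\cdots\subsetneq Y_{m-1}$, and an orbit closure $Y\subseteq Y_0$ which lies over $X''$. If $Y$ lies over $X'$, then $a|_Y=0$. Otherwise the open orbit of $Y$ lies over $O$ and its complement lies over $X'$. In that case $a|_Y=0$ if $Y=Y_0$, and if $Y\ne Y_0$ then $a|_Y$ is the restriction of $c$ to the component of $X_m$ indexed by $Y\subsetneq Y_0\subsetneq\cdots\subsetneq Y_{m-1}$. So $a$ is regular on each $Y$. The union of the $Y$ is weakly normal by Lemma~\ref{lem.pieces}, so $a$ is regular on it. Extend $a$ to a section of $\mc C^{m-1}$. Then $c-da$ vanishes over $X''$.

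(ii).\ Let $\mc C_{\le e}^\bullet$ be the subcomplex of sections that vanish on all components of dimension $>e$. Then $\mc C^\bullet_{\le e}/\mc C^\bullet_{\le e-1}=\bigoplus_{\dim O=e}\mc C_O^\bullet$. Here $\mc C_O^m$ comes from the union $X_{m,O}$ of the components that map onto $\ov O$, and the differential is $\sum_{i\ge1}(-1)^id_i^*$.

Fix $x\in O$. By Lemma~\ref{lem.pieces}, $X_{m,O}$ is the normalisation of $\ov O$ in an equivariant finite \'etale cover of $O$. Its fibre over $x$ consists of the chains that start with $b_x$, that is, of the $(m-1)$-simplices of $\Delta_O$. Put $\Gamma=\G_x/\G_x^0$. The quotient of $\G$ by the identity component of the scheme theoretic stabiliser of $x$ is a Galois cover of $O$ with group $\Gamma$, and it trivialises all these covers. If $\hat N$ is the normalisation of $\ov O$ in it, then, up to the sign of the differential,
\[
\mc C_O^\bullet\cong\big(\OO_{\hat N}\ot_k\tilde C^{\bullet-1}(\Delta_O;k)\big)^\Gamma,
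\]
where $\tilde C^\bullet$ is the reduced cochain complex. As $p\nmid|\Gamma|$, this cochain complex is $\Gamma$-equivariantly the direct sum of its cohomology and a contractible complex. So $\mc C_O^\bullet$ is quasi-isomorphic to $\bigoplus_m\mc F_O^m[-m]$, where $\mc F_O^m$ is a direct summand of $\mc C_O^m$ of rank $\dim\tilde H^{m-1}(\Delta_O;k)$. By (i) it is zero or maximal Cohen-Macaulay on $\ov O$.

Now apply $\mb D=R\mc Hom(-,\omega_X^\bullet)$. We have $\mb D(\mc F_O^m[-m])=\mc W_O^m[m+\dim O]$, where $\mc W_O^m$ has the same rank as $\mc F_O^m$ and is again zero or maximal Cohen-Macaulay on $\ov O$. Consider the triangles
\[
\bigoplus_{\dim O=e}\mb D\mc C_O^\bullet\to\mb D\mc C^\bullet_{\le e}\to\mb D\mc C^\bullet_{\le e-1}\to\,.
\]
The connecting homomorphisms go from sheaves with support of dimension $<e$ to sheaves whose associated points all have dimension $e$. So they are zero. Since $\mb D\mc C^\bullet=\omega_X^\bullet$ by (i), the assertion follows.

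(iii).\ By local duality $\depth\OO_{X,z}$ is the least $i$ such that $\omega_X^\bullet$ has nonzero cohomology at $z$ in degree $-i$. A nonzero $\mc W_O^m$ has support $\ov O$, so (iii) follows from (ii).
\end{proof}

\begin{cornn}
A weakly normal generalised embedding of pure dimension $n$ is Cohen-Macaulay if and only if $\tilde H^j(\Delta_O;k)=0$ for all orbits $O$ and all $j<n-\dim O-1$.
\end{cornn}

\begin{rems}
1.\ If $X$ is a normal embedding and $O$ is not open, then there is a largest branch and $\Delta_O$ is a cone. So the condition holds, in agreement with \cite{T1,T2}. For a union of coordinate subspaces the $\Delta_O$ are the barycentric subdivisions of the links, and we recover \cite{Re}.\\
2.\ The condition is necessary for every generalised embedding $X$. Indeed, the weak normalisation $X^w$ has the same branches as $X$, and a power of its Frobenius morphism factors through $X$. Since $X^w$ is $F$-injective, this gives $\depth\OO_{X,z}\le\depth\OO_{X^w,z}$.
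\end{rems}

\section{Examples}\label{s.examples}
\subsection{Monoids and circular complexes}\ \\
{\bf Some non-normal monoids}. Let $1\le s<n$ and let $\zeta\in k$ be a root of unity of order $e\ge2$. Let $R$ be the algebra of polynomial functions $f$ on the $n\times n$ matrices with $f(\zeta M)=f(M)$ whenever $M$ has rank $\le s$. Then $X=\Spec R$ is a weakly normal monoid with unit group $\GL_n$, and it is not normal. By Theorem~\ref{thm.split} it is canonically split.

Let $O_r$ be the orbit of rank $r$. If $r\ne s,n$, then $\Delta_{O_r}$ is a cone, with the branch of $\ov{O_{r+1}}$ as its vertex. The complex $\Delta_{O_s}$ is a disjoint union of $e$ simplices. So the depth at the origin is $s(2n-s)+1$, and $X$ is Cohen-Macaulay if and only if $s=n-1$.

\smallskip\noindent
{\bf Circular complexes}. For $r+s\le m$ let $X_{rs}$ be the variety of pairs of $m\times m$ matrices of ranks $\le r$ and $\le s$ whose products in both orders are zero. By \cite[Sect.~5.2]{T1} these are the proper orbit closures in a normal reductive monoid, and $\dim X_{rs}=m^2-(m-r-s)^2$. Let $X=\bigcup_{i=1}^lX_{r_is_i}$ with $l\ge2$, $r_1<\cdots<r_l$ and $s_1>\cdots>s_l$. The complex attached to the orbit $(r,s)$ is covered by at most two cones, with vertices $(r+1,s)$ and $(r,s+1)$. It has two contractible components if $(r,s)=(r_i,s_{i+1})$ for some $i$, and it is contractible for the other non-open orbits. So the depth of $X$ at the origin is $1+\min_i\dim X_{r_is_{i+1}}$. It follows that $X$ is Cohen-Macaulay if and only if $r_i+s_i=m$ for all $i$ and the $r_i$ are consecutive.

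\subsection{A counterexample in characteristic $2$}
One might hope that Theorem~\ref{thm.split} holds for every spherical homogeneous space whose normal embeddings are canonically split compatible with their orbit closures. This is false.

Let $p=2$ and let $C$ be the variety of matrices $M=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ of rank $\le1$. The group $\GL_2\times\mb G_m$ acts on $\tilde X=C\times\mb A^1$ by $(g,s)\cdot(M,t)=(gMg^T,st)$. Put $q=b+c$. The open orbit $O$ is given by $qt\ne0$, and the stabiliser of the point with $a=c=d=0$ and $b=t=1$ is the diagonal torus of ${\rm SL}_2$. Let $\zeta$ be a primitive third root of unity, and let $R$ be the algebra of the $f\in k[\tilde X]$ with
\[
f(M,0)=f(M^T,0)\ \text{ for all }M,\qquad f(M,t)=f(M,\zeta t)\ \text{ if }M=M^T.
\]

\begin{prop}
All normal embeddings of $O$ have rational resolutions and are canonically split compatible with their orbit closures. The variety $\Spec R$ is a weakly normal embedding of $O$ which is not Frobenius split.
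\end{prop}

\begin{proof}
The quotient of $O$ by the centre has the wonderful compactification $\mb P^1\times\mb P^1$, with the diagonal as closed orbit. The local structure theorem holds for it, the stabilisers in $O$ and in its quotient are reduced, and $\tilde\omega^{-1}=\OO(1,1)$ is the sheaf of the sum of the two $\mc B$-stable fibres. Restriction of the sections of $\OO(1,1)$ to the diagonal is surjective with one-dimensional kernel. So the conditions (A1)--(A4), (B1) and (B2) of \cite{T2} hold, and the first assertion follows from \cite[Sect.~2]{T2}.

The algebra $R$ is stable under the group. It contains the ideal $(qt)$ of $k[\tilde X]$ and the invariants of a group of order $6$. So $\Spec R$ is an embedding with normalisation $\tilde X$. It is weakly normal because $R$ is defined by equalities of values. The conductor has zero set $\{qt=0\}$.

Suppose that $R$ has a splitting. It extends to the normalisation and preserves the conductor \cite[Ex.~1.2.E.4]{BK}, so it preserves the prime ideals $(q)$ and $(t)$. Hence it induces a splitting $\varphi$ of $k[C]$ which preserves $(q)$ and the image of $R$. This image is the ring of invariants of the transposition $\iota$. Since $k(C)$ is separable over $k(C)^\iota$, it is spanned by $k(C)^\iota$ over $k(C)^2$, and therefore $\varphi$ commutes with $\iota$. Write $\varphi(qb)=qf$. Then
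\[
q=\varphi(q^2)=\varphi(qb)+\varphi(qc)=q(f+\iota f).
\]
So $f+\iota f=1$, which is false at the origin.
\end{proof}

We do not know whether such an example exists in odd characteristic.

\end{document}
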